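\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Quantum Ramsey and Tur\'an numbers]{The asymptotics of quantum Ramsey numbers and an exact quantum Tur\'an theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weaver proved that every operator system in $M_n$ with $n\ge 8k^{11}$ has a quantum $k$-clique or a quantum $k$-anticlique. We show that the true threshold is $k^3-O(k^2)$. More generally, the quantum Ramsey number $QR(j,k)$ is exactly the least $n$ for which every operator system of dimension less than $j^2$ in $M_n$ has a $k$-anticlique. Together with a theorem of Liu, this gives $QR(j,2)=j^2$. We also solve Weaver's upper quantum Tur\'an problem: for all $n\ge j\ge2$, the largest dimension of an operator system in $M_n$ without a $j$-clique is $n^2-(n-j+2)^2+3$. Finally, we improve the best known bound for the existence of anticliques, that is, of quantum error-correcting codes for general noise.
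\end{abstract}

\maketitle

\section{Introduction}

An \emph{operator system} is a linear subspace $\V\subseteq M_n=M_n(\C)$ that contains $I$ and is closed under adjoints. For a subspace $E\subseteq\C^n$ with orthogonal projection $P_E$, write $\V_E=P_E\V P_E$. This is an operator system on $E$. A $k$-dimensional subspace $E$ is a \emph{$k$-clique} if $\dim\V_E=k^2$, and a \emph{$k$-anticlique} if $\dim\V_E=1$ \cite{W1}. Operator systems are the quantum analogues of confusability graphs, and anticliques are quantum error-correcting codes.

We study three extremal quantities.
\begin{itemize}
\item $QR(j,k)$ is the least $n$ such that every operator system in $M_n$ has a $j$-clique or a $k$-anticlique.
\item $T(n,j)$ is the largest dimension of an operator system in $M_n$ with no $j$-clique. It is denoted $T^{\uparrow}(n,j-1)$ in \cite{W2}.
\item $N(d,k)$ is the least $n$ such that every operator system in $M_n$ of dimension at most $d$ has a $k$-anticlique.
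\end{itemize}
Cliques and anticliques of $\V_E$ are also cliques and anticliques of $\V$. So the properties defining $QR$ and $N$ persist for all larger $n$.

\subsection*{Previous results}
Weaver \cite{W1,W2} proved
\[
(k^2-1)(k-1)+1\le QR(k,k)\le 8k^{11},
\]
and wrote in \cite{W1} that very likely the problem of optimal bounds ``is open-ended, just as in the classical case.'' Allen and Kornell \cite{AK} proved $QR(2,k)=3k-2$ and left $QR(j,2)$ open. To our knowledge these were the best results on $QR$.

For the Tur\'an problem, Weaver proved $T(n,2)=3$ \cite{W1} and
\[
n^2-(n-j+2)^2+3\le T(n,j)<16j^8n
\]
\cite{W2}. In \cite{W3} he asked for substantial improvements of the upper bound for $j=3$, where it equals $104976\,n$.

Knill, Laflamme and Viola \cite{KLV} proved $N(d,k)=O(d^2k)$. Weaver \cite{W2} showed that $N(d,k)\ge d(k-1)+1$ and conjectured, in an equivalent form, that equality holds. Equality is known for $d\le3$ \cite{LPS,AK}. Very recently Zhang \cite{Z} proved $N(d,k)\le dk-1$ for $d,k\ge2$ (we rely on the account of this result in \cite{L}), and Liu \cite[Theorem 1]{L} proved
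\begin{equation}\label{liu}
N(d,2)=d+1 .
\end{equation}
These results do not by themselves bound $QR(j,k)$ for $j\ge3$, because operator systems without $3$-cliques can have dimension greater than $2n$.

\subsection*{New results}
Our main theorem determines the quantum Ramsey numbers asymptotically.

\begin{theorem}\label{ramsey}
For all $j,k\ge2$,
\[
QR(j,k)=N(j^2-1,k),
\]
and
\[
(j^2-1)(k-1)+1\le QR(j,k)\le (j^2-1)k-j+1 .
\]
In particular,
\[
k^3-k^2-k+2\le QR(k,k)\le k^3-2k+1 .
\]
Moreover, $QR(j,2)=j^2$.
\end{theorem}

Thus every operator system in $M_n$ has a clique or an anticlique of dimension $\lfloor n^{1/3}\rfloor$, and for every $n$ some operator system has neither in dimension $\lfloor n^{1/3}\rfloor+2$. The dimension that can be guaranteed is therefore determined to within $1$. In the first open diagonal case we get $17\le QR(3,3)\le22$, where the previous upper bound was $1417176$.

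The key to Theorem \ref{ramsey} is a structure theorem. An operator system of dimension less than $j^2$ trivially has no $j$-clique. We show that every system without a $j$-clique becomes one of these after $O(j)$ dimensions of $\C^n$ are deleted. Moreover, each deleted dimension lowers the bound by one.

\begin{theorem}\label{structure}
Let $j\ge2$ and let $\V\subseteq M_n$ be an operator system with no $j$-clique. Then there is a subspace $E\subseteq\C^n$, possibly zero, of codimension $s\le4j-4$ such that
\[
\dim\V_E\le j^2-1-s .
\]
\end{theorem}

Next, Weaver's lower bound for the Tur\'an number is always exact.

\begin{theorem}\label{turan}
For all $n\ge j\ge2$ we have $T(n,j)=n^2-(n-j+2)^2+3$. In particular $T(n,3)=2n+2$.
\end{theorem}

Corollary \ref{degree} gives the corresponding sharp minimum degree condition. Finally, we sharpen Zhang's bound.

\begin{theorem}\label{codes}
For all $d\ge1$ and $k\ge2$,
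\[
N(d,k)\le dk-\max\left\{\left\lfloor\sqrt{d-1}\right\rfloor,\ \left\lfloor\frac{d}{2k}\right\rfloor\right\}.
\]
\end{theorem}

Theorem \ref{structure} and Zhang's bound already give $QR(k,k)\sim k^3$. Theorem \ref{codes} improves the lower order term.

We do not determine $QR(j,k)$ exactly when $j,k\ge3$. By Theorem \ref{ramsey}, the formula $QR(j,k)=(j^2-1)(k-1)+1$ is equivalent to the case $d=j^2-1$ of Weaver's conjecture on $N(d,k)$, which remains open.

\subsection*{Methods and credit}
The proof of Theorem \ref{structure} adapts two ideas from the theory of tensors. One is the double count by which Kopparty, Moshkovitz and Zuiddam \cite{KMZ} show that geometric rank is symmetric. The other is the use of tangent spaces to rank loci by Cohen and Moshkovitz \cite{CM}. The proof of Theorem \ref{turan} differentiates at a point of maximal rank, in the manner of Flanders \cite{F}. The proof of Theorem \ref{codes} uses the variational method of Zhang and Liu, and the improvement comes from its Step 3. For related Ramsey problems on alternating maps, see \cite{Q,CY}.

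We use \eqref{liu} only for the value of $QR(j,2)$. Everything else is proved below from linear algebra and standard facts about constructible and semialgebraic sets. The main such facts are that images do not have larger dimension, and that a surjection whose fibres all have dimension $e$ (at most $e$) lowers dimension by exactly $e$ (at most $e$).

\subsection*{Notation}
We write $M_{n,j}$ for the complex $n\times j$ matrices, $H_j$ for the Hermitian $j\times j$ matrices, and $\|\cdot\|$ for the Hilbert--Schmidt norm. The Hermitian part $\V^h$ of an operator system has real dimension $\dim\V$.

An operator system $\V$ has a $j$-clique if and only if $X^*\V X=M_j$, or equivalently $X^*\V^hX=H_j$, for some $X\in M_{n,j}$. Indeed, such an $X$ is injective. It is therefore an isometry times an invertible matrix, and its range is a clique. The converse is clear.

\section{The Tur\'an theorem}

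\begin{proof}[Proof of Theorem \ref{turan}]
We first recall Weaver's example. Let $F\subseteq\C^n$ have dimension $n-j+2$, and let $\W$ be a three-dimensional operator system on $F$. The operator system $\{A\in M_n:P_FAP_F\in\W\}$ has dimension $n^2-(n-j+2)^2+3$. A $j$-clique would meet $F$ in dimension at least $2$. Subspaces of cliques are cliques, so $\W$ would have a $2$-clique, which is impossible.

Now let $\V\subseteq M_n$ be any operator system with no $j$-clique. For $X\in M_{n,t}$ put
\[
\K(X)=\{A\in\V^h:AX=0\},\qquad \kappa_t=\min_{X\in M_{n,t}}\dim_\R\K(X).
\]
For $t=0$ this means $\K(X)=\V^h$. The matrices $A\in H_n$ with $AX=0$ form a space of dimension at least $(n-t)^2$. Hence
\[
\kappa_{j-2}\ge\dim\V+(n-j+2)^2-n^2 .
\]
It suffices to prove $\kappa_{j-2}\le3$, and this follows from the next two claims.

\medskip\noindent
\emph{Claim 1: $\kappa_{j-2}\le\kappa_j+3$.}

For $X\in M_{n,j}$ define $\Phi_X:\V^h\to H_j$ by $\Phi_X(A)=X^*AX$. A linear map depending polynomially on real parameters has its maximal rank on a dense open set of parameters. So we may choose $X$ such that $X$ is injective, $\dim\K(X)=\kappa_j$, and $f=\rank\Phi_X$ is maximal.

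As there is no $j$-clique, some nonzero $C\in H_j$ is orthogonal to $\ran\Phi_X$. Replacing $X$ by $XU$ for a unitary $U$, we may assume $C=\operatorname{diag}(c_1,\dots,c_j)$. Let $x_1,\dots,x_j$ be the columns of $X$. Since $I\in\V$, we have $\sum_a c_a\|x_a\|^2=0$. So at least two of the $c_a$ are nonzero, say $c_1$ and $c_2$.

Let $A\in\ker\Phi_X$ and $Y\in M_{n,j}$. We show that
\begin{equation}\label{flanders}
X^*AY+Y^*AX\in\ran\Phi_X .
\end{equation}
Choose $B_1,\dots,B_f\in\V^h$ whose images form a basis of $\ran\Phi_X$. For real $t\ne0$, the $f+1$ matrices
\[
\Phi_{X+tY}(B_1),\ \dots,\ \Phi_{X+tY}(B_f),\ t^{-1}\Phi_{X+tY}(A)
\]
are linearly dependent, by maximality of $f$. Their limits as $t\to0$ are therefore dependent as well. The last limit is $X^*AY+Y^*AX$, which proves \eqref{flanders}.

Pairing \eqref{flanders} with $C$ gives $\operatorname{Re}\tr(Y^*AXC)=0$ for all $Y$, so $AXC=0$. Therefore
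\begin{equation}\label{twocolumns}
Ax_1=Ax_2=0\qquad\text{for all }A\in\ker\Phi_X .
\end{equation}

Let $X'=(x_3,\dots,x_j)$ and restrict $\Phi_X$ to $\K(X')$. Its values are supported in the upper left $2\times2$ block and are orthogonal to $C$. They thus lie in a real space of dimension $3$. By \eqref{twocolumns}, the kernel of the restriction is $\K(X)$. Hence $\kappa_{j-2}\le\dim\K(X')\le\kappa_j+3$.

\medskip\noindent
\emph{Claim 2: if $\kappa_{j-2}\ge4$, then $\kappa_j\le\kappa_{j-2}-4$.}

Choose $Z\in M_{n,j-2}$ with $\dim\K(Z)=\kappa_{j-2}$, and a real subspace $\mathcal U\subseteq\K(Z)$ of dimension $4$. For fixed $A\ne0$, the solutions $Y\in M_{n,2}$ of $AY=0$ form a space of real dimension at most $4(n-1)$. So the real algebraic set
\[
\{(A,Y)\in\mathcal U\times M_{n,2}:\|A\|=1,\ AY=0\}
\]
has dimension at most $3+4(n-1)<4n$. It therefore does not project onto $M_{n,2}$. Choose $Y$ outside the projection. For the $n\times j$ matrix $(Y,Z)$, the subspace $\K((Y,Z))$ of $\K(Z)$ meets $\mathcal U$ only in $0$. This proves the claim and the theorem.
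\end{proof}

\section{The structure of systems without cliques}

\begin{lemma}\label{lowrank}
Let $j\ge2$ and let $\V\subseteq M_n$ be an operator system with no $j$-clique. Then there is $A\in\V$ of rank $\rho$, with $0\le\rho\le2j-2$, such that
\[
\dim\big(P_{\ker A^*}\,\V\,P_{\ker A}\big)\le (j-\rho/2)^2-1 .
\]
\end{lemma}

\begin{proof}
All dimensions in this proof are complex. Let $d=\dim\V$.

\medskip\noindent
\emph{Step 1: complexification.}
For $W\in M_{j,n}$ and $Y\in M_{n,j}$, consider the linear map $\V\to M_j$ given by $A\mapsto WAY$. Its minors of order $j^2$, if there are any, are polynomials in the entries of $W$ and $Y$. They vanish whenever $W=Y^*$. A polynomial $p$ with $p(\bar z,z)=0$ for all complex vectors $z$ is the zero polynomial. So the map is never onto. That is, for every $(W,Y)$ there is a nonzero $C\in M_j$ with
\begin{equation}\label{relation}
\tr(WAYC)=0\qquad\text{for all }A\in\V .
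\end{equation}

\medskip\noindent
\emph{Step 2: two incidence varieties.}
Let $\mathcal B=M_{n,j}\times\mathbb P(M_j)$, and define
\begin{align*}
\mathcal I&=\{(W,Y,[C])\in M_{j,n}\times\mathcal B:\ \eqref{relation}\text{ holds}\},\\
\mathcal J&=\{(A,Y,[C])\in\V\times\mathcal B:\ AYC=0\}.
\end{align*}
Let $\mathcal B_t\subseteq\mathcal B$ be the locally closed set on which the linear map $\V\to M_{n,j}$, $A\mapsto AYC$, has rank $t$. Over a point of $\mathcal B_t$, the fibre of $\mathcal I$ is the annihilator of the range of this map, and has dimension $nj-t$. The fibre of $\mathcal J$ is its kernel, and has dimension $d-t$. Therefore
\[
\dim\mathcal I-nj=\max_{t:\,\mathcal B_t\ne\emptyset}(\dim\mathcal B_t-t)=\dim\mathcal J-d .
\]
By Step 1, $\mathcal I$ projects onto $M_{j,n}\times M_{n,j}$. So $\dim\mathcal I\ge2nj$, and hence
\begin{equation}\label{Jlarge}
\dim\mathcal J\ge d+nj .
\end{equation}

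\medskip\noindent
\emph{Step 3: many matrices of low rank.}
Let $\mathcal R_\rho=\{A\in\V:\rank A=\rho\}$. Partition $\mathcal J$ according to $\rho=\rank A$ and $r=\rank C$, where $1\le r\le j$. The points $[C]$ of rank $r$ form a variety of dimension $r(2j-r)-1$. For fixed $A$ and $C$, the linear map $Y\mapsto AYC$ has rank $\rho r$. So each nonempty part of $\mathcal J$ has dimension
\[
\dim\mathcal R_\rho+r(2j-r)-1+nj-\rho r .
\]
By \eqref{Jlarge}, there are $\rho$ and $r$ with $\mathcal R_\rho\ne\emptyset$ such that
\[
c:=d-\dim\mathcal R_\rho\le r(2j-\rho-r)-1 .
\]
Since $c\ge0$ and $r\ge1$, we have $2j-\rho-r\ge1$, and so $\rho\le2j-2$. The inequality of arithmetic and geometric means gives $c\le(j-\rho/2)^2-1$.

\medskip\noindent
\emph{Step 4: the tangent space.}
Choose a smooth point $A$ of $\mathcal R_\rho$ at which the local dimension is $d-c$. Let $B\in\V$ be a tangent vector there. Then $B=A'(0)$ for a smooth curve $A(t)$ in $\mathcal R_\rho$ with $A(0)=A$.

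Since $A(t)$ has constant rank, each $x\in\ker A$ extends to a smooth curve $x(t)\in\ker A(t)$. Differentiating $A(t)x(t)=0$ gives
\[
Bx=-Ax'(0)\in\ran A=(\ker A^*)^\perp .
\]
So the linear map $B\mapsto P_{\ker A^*}BP_{\ker A}$ vanishes on the tangent space, which has codimension $c$ in $\V$. Its rank on $\V$ is therefore at most $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
If $j=2$, then $\dim\V\le3$ by Theorem \ref{turan} (or trivially if $n=1$), and we take $E=\C^n$.

Let $j\ge3$. Take $A$ and $\rho$ from Lemma \ref{lowrank} and put $E=\ker A\cap\ker A^*$. Its codimension satisfies $s\le2\rho\le4j-4$. The space $\V_E$ is a linear image of $P_{\ker A^*}\V P_{\ker A}$, so
\[
\dim\V_E+s\le(j-\rho/2)^2-1+2\rho=j^2-1-\rho\,(j-2-\rho/4).
\]
Since $\rho/4\le(j-1)/2\le j-2$, the right side is at most $j^2-1$.
\end{proof}

Weaver calls $\dim\V v$ the \emph{degree} of a nonzero vector $v$. He showed that minimum degree $52488$ forces a $3$-clique, and asked for a better constant \cite{W3}. The optimal constant is $8$.

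\begin{corollary}\label{degree}
Let $j\ge2$ and let $\V\subseteq M_n$ be an operator system. If every nonzero vector has degree at least $j^2-1$, then $\V$ has a $j$-clique. For $n\ge2j^2$, the number $j^2-1$ cannot be lowered.
\end{corollary}

\begin{proof}
Suppose there is no $j$-clique, and take $A$ and $\rho$ from Lemma \ref{lowrank}. We find a vector of degree at most $j^2-2$.

If $\rho=0$, then $\dim\V\le j^2-1$. Either $\V=\C I$ and all degrees equal $1$, or an eigenvector of a nonscalar element of $\V^h$ has degree at most $\dim\V-1$. If $\rho=n$, all degrees are at most $n\le2j-2\le j^2-2$. Otherwise, a nonzero $v\in\ker A$ has degree at most
\[
\rho+(j-\rho/2)^2-1=j^2-1-\rho\,(j-1-\rho/4)<j^2-1 .
\]

For sharpness, put $d=j^2-1$ and $\V=\operatorname{span}(I,A_2,\dots,A_d)$ with $A_i\in H_n$. This system has no $j$-clique. For fixed $v\ne0$, the map $(A_i)\mapsto(P_{v^\perp}A_iv)$ is a real linear surjection onto $(v^\perp)^{d-1}\cong M_{n-1,d-1}$. The degree of $v$ is at most $d-2$ exactly when the resulting matrix has rank at most $d-3$. This condition has real codimension $4(n-d+2)$. The lines $\C v$ form a manifold of smaller real dimension $2(n-1)$. So for generic $A_i$, all degrees are at least $d-1=j^2-2$.
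\end{proof}

\section{Anticliques in systems of small dimension}

\begin{proof}[Proof of Theorem \ref{codes}]
Let $m$ be either $\lfloor\sqrt{d-1}\rfloor$ or $\lfloor d/(2k)\rfloor$. In both cases $0\le m<d$ and
\begin{equation}\label{count}
r(2m-r)<d\qquad(1\le r\le k).
\end{equation}
Indeed, the left side is at most $m^2$, and it is also less than $2mk$.

Let $n=dk-m$. Let $\V\subseteq M_n$ be spanned by Hermitian matrices $A_1=I,A_2,\dots,A_d$, not necessarily independent. Suppose that $\V$ has no $k$-anticlique.

\medskip\noindent
\emph{Step 1: a minimization problem.}
For $B\in M_k$ write $B^\circ=B-k^{-1}\tr(B)I$. For $X\in M_{n,k}$ put
\[
F(X)=\sum_{i=1}^d\|(X^*A_iX)^\circ\|^2 .
\]
Fix a minimizer $X$ of $F$ on the sphere $\|X\|=1$, and let $\lambda=F(X)$. If $\lambda=0$, then $\sqrt k\,X$ is an isometry whose range is an anticlique. So $\lambda>0$. By homogeneity,
\begin{equation}\label{minimum}
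F(Z)\ge\lambda\|Z\|^4\quad\text{for all }Z\in M_{n,k},\text{ with equality at }Z=X .
\end{equation}

Put $R_i=(X^*A_iX)^\circ$. Define $S_1=R_1-\lambda I$, and $S_i=R_i$ for $i\ge2$. These matrices are Hermitian, and
\begin{equation}\label{traces}
\sum_i\tr(S_i)\,A_i=-k\lambda I .
\end{equation}
The derivative of $F(Z)-\lambda\|Z\|^4$ at $X$ in a direction $Y$ is $4\operatorname{Re}\sum_i\tr(Y^*A_iXS_i)$. It vanishes for every $Y$, so
\begin{equation}\label{first}
\sum_iA_iXS_i=0 .
\end{equation}

Call $Y\in M_{n,k}$ \emph{admissible} if $X^*A_iY+Y^*A_iX=0$ for all $i$. For such $Y$ and real $t$, we have $\|X+tY\|^2=1+t^2\|Y\|^2$ and
\[
F(X+tY)=\lambda+2t^2\sum_i\tr(R_iY^*A_iY)+O(t^4).
\]
Comparing the terms of order $t^2$ in \eqref{minimum} gives
\begin{equation}\label{second}
h(Y):=\sum_i\tr(S_iY^*A_iY)\ge0\qquad\text{for all admissible }Y .
\end{equation}

\medskip\noindent
\emph{Step 2: the columns of the matrices $A_iX$ span $\C^n$.}
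Define $L:(\C^k)^d\to\C^n$ by
\[
L(u_1,\dots,u_d)=\sum_iA_iXu_i .
\]
Its adjoint is $L^*y=(X^*A_iy)_i$. Suppose $L^*y=0$. Then $ye_a^*$ is admissible for each standard basis vector $e_a$ of $\C^k$. By \eqref{second} and \eqref{traces},
\[
0\le\sum_{a=1}^kh(ye_a^*)=\sum_i\tr(S_i)\,y^*A_iy=-k\lambda\|y\|^2 .
\]
So $y=0$. Thus $L$ is onto, and $\dim\ker L=dk-n=m$.

\medskip\noindent
\emph{Step 3: a second family of admissible directions.}
Let $U=\sum_i\ran S_i\subseteq\C^k$, and put $P=P_U$ and $r=\dim U$. Then $S_i=PS_iP$, and $r\ge1$ because $\tr S_1\ne0$. The map $v\mapsto(S_iv)_i$ is injective on $U$. By \eqref{first} its image lies in $\ker L$, so $r\le m$. Choose vectors
\[
z^{(l)}=(z^{(l)}_1,\dots,z^{(l)}_d),\qquad 1\le l\le m-r,
\]
which together with this image span $\ker L$.

Consider the following equations for a \emph{real} vector $q\in\R^d$:
\[
\sum_iq_iS_i=0,\qquad P\sum_iq_iz_i^{(l)}=0\quad(1\le l\le m-r).
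\]
The first is an equation between Hermitian operators on $U$, so it imposes at most $r^2$ real linear conditions. The others impose at most $2r(m-r)$. The total is at most $r(2m-r)$, so by \eqref{count} there is a solution $q\ne0$.

The equations say that for every $u\in U$, the vector $(q_1u,\dots,q_du)$ is orthogonal to $\ker L$. Hence it lies in $\ran L^*$. Choosing preimages linearly in $u$, we obtain $Y_0\in M_{n,k}$ with
\[
Y_0=Y_0P,\qquad X^*A_iY_0=q_iP\quad(1\le i\le d).
\]
In particular $Y_0\ne0$.

Let $G_1,\dots,G_{r^2}$ be a Hilbert--Schmidt orthonormal basis of $PM_kP$ consisting of skew-Hermitian matrices. Each $Y_0G_a$ is admissible, since $X^*A_iY_0G_a=q_iG_a$ is skew-Hermitian. Also
\[
\sum_aG_aSG_a^*=\tr(S)\,P\qquad(S\in PM_kP).
\]
To see this, note that the left side is the same for every orthonormal basis of $PM_kP$, and that the identity is clear for matrix units. Using \eqref{traces} again,
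\[
\sum_ah(Y_0G_a)=\sum_i\tr(S_i)\tr(Y_0^*A_iY_0)=-k\lambda\|Y_0\|^2<0 .
\]
This contradicts \eqref{second}.
\end{proof}

\section{The Ramsey numbers}

\begin{lemma}\label{growth}
For $d\ge1$ and $k\ge2$ we have $N(d+1,k)\ge N(d,k)+k-1$. Consequently $N(d,k)\ge d(k-1)+1$.
\end{lemma}

\begin{proof}
We use the rank argument of \cite[Proposition 2.1]{W2}. Let $n=N(d,k)-1$, which is at least $k-1\ge1$. Choose an operator system $\V\subseteq M_n$ of dimension at most $d$ with no $k$-anticlique. The system $\V\oplus\C I_{k-1}\subseteq M_{n+k-1}$ has dimension at most $d+1$.

On a $k$-anticlique of this system, the projection $0\oplus I_{k-1}$ would compress to a scalar of rank less than $k$, hence to zero. The anticlique would then lie in $\C^n\oplus0$, contrary to the choice of $\V$. This proves the first inequality. The second follows since $N(1,k)=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
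Put $D=j^2-1$. An operator system of dimension at most $D$ has no $j$-clique, so $QR(j,k)\ge N(D,k)$.

Conversely, let $n=N(D,k)$ and let $\V\subseteq M_n$ be an operator system with no $j$-clique. By Theorem \ref{structure} there is a subspace $E$ of codimension $s$ with $\dim\V_E\le D-s$. Thus $s\le D$, and $D<n$ by Lemma \ref{growth}. So $E\ne0$ and $1\le\dim\V_E\le D-s$. Applying Lemma \ref{growth} $s$ times gives
\[
N(D-s,k)\le n-s(k-1)\le n-s=\dim E .
\]
Hence $\V_E$ has a $k$-anticlique, and so does $\V$. This proves $QR(j,k)=N(D,k)$.

The lower bound on $QR(j,k)$ now follows from Lemma \ref{growth}. The upper bound follows from Theorem \ref{codes}, since $\lfloor\sqrt{j^2-2}\rfloor=j-1$. Finally, \eqref{liu} gives $QR(j,2)=N(j^2-1,2)=j^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
A.~Allen and A.~Kornell, The quantum Ramsey numbers $QR(2,k)$, \emph{Linear Multilinear Algebra} \textbf{73} (2025), 3959--3964. arXiv:2507.04128.

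\bibitem{CY}
Q.~Chen and K.~Ye, Isotropy and completeness indices of multilinear maps, arXiv:2510.27387.

\bibitem{CM}
A.~Cohen and G.~Moshkovitz, Structure vs.\ randomness for bilinear maps, arXiv:2102.04657.

\bibitem{F}
H.~Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.

\bibitem{KLV}
E.~Knill, R.~Laflamme and L.~Viola, Theory of quantum error correction for general noise, \emph{Phys. Rev. Lett.} \textbf{84} (2000), 2525--2528.

\bibitem{KMZ}
S.~Kopparty, G.~Moshkovitz and J.~Zuiddam, Geometric rank of tensors and subrank of matrix multiplication, arXiv:2002.09472.

\bibitem{LPS}
C.-K.~Li, Y.-T.~Poon and N.-S.~Sze, Condition for the higher rank numerical range to be non-empty, \emph{Linear Multilinear Algebra} \textbf{57} (2009), 365--368.

\bibitem{L}
B.~Liu, Rank-two scalar compressions and the dimension threshold for a correctable qubit, arXiv:2612.14414.

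\bibitem{Q}
Y.~Qiao, Tur\'an and Ramsey problems for alternating multilinear maps, arXiv:2007.12820.

\bibitem{W1}
N.~Weaver, A ``quantum'' Ramsey theorem for operator systems, \emph{Proc. Amer. Math. Soc.} \textbf{145} (2017), 4595--4605. arXiv:1601.01259.

\bibitem{W2}
N.~Weaver, The ``quantum'' Tur\'an problem for operator systems, \emph{Pacific J. Math.} \textbf{301} (2019), 335--349. arXiv:1802.07394.

\bibitem{W3}
N.~Weaver, Triangle-free quantum graphs, arXiv:2509.17782.

\bibitem{Z}
Y.~Zhang, Scalar compressions and asymptotically optimal tough error models, preprint, version 2.0, November 2026.

\end{thebibliography}

\end{document}
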